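\documentclass[a4paper,12pt,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\ua}{{\underline{\alpha}}}
\newcommand{\ub}{{\underline{\beta}}}
\newcommand{\fb}{s_\mathrm{gh}}
\newcommand{\Hg}{H_\mathrm{gh}(s_\mathrm{gh})}
\newcommand{\Omg}{\Omega_\mathrm{gh}}
\newcommand{\tc}[1]{\tilde{c}^{\,#1}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\CC}{\mathbb{C}}

\newtheorem{lemma}{Lemma}[section]

\begin{document}

\begin{center}
{\large\bfseries Supersymmetry algebra cohomology with central charges:\\[6pt]
Primitive elements in 2 and 3 dimensions}
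\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the computation of the primitive elements of the supersymmetry algebra cohomology to algebras with the full set of central charges. In $D=2$ the cohomology is determined completely, for every signature and any number of supersymmetries. The known result without central charges is a special case. In $D=3$ it is determined, for every number of supersymmetries, outside a finite dimensional subspace of low spin. The main new tool is an exact formula for the rank of a single trace on an irreducible tensor.
\end{abstract}

\tableofcontents

\section{Introduction}

We study supersymmetry algebras in $D=2$ and $D=3$ dimensions with central charges \cite{HLS,WO}. Their only nonvanishing brackets are
\begin{align}
\{Q^i_\ua,Q^j_\ub\}=-\mathrm{i}\,\delta^{ij}(\Gamma^aC^{-1})_{\ua\ub}P_a+Z^{ij}_{\ua\ub}\,,
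\label{alg}
\end{align}
where the last term is invariant under $\mathfrak{so}(t,D-t)$. In $D=2$ this allows one generator $Z^{ij}$ for each pair formed by one of the $N_+$ supersymmetries of positive chirality and one of the $N_-$ of negative chirality. In $D=3$, with $N$ sets of supersymmetries, it allows $Z^{ij}_{\ua\ub}=C^{-1}_{\ua\ub}Z^{ij}$ with $Z^{ij}=-Z^{ji}$. We keep as independent generators the $Z^{ij}$ with
\begin{align}
D=2:\quad i\le M_+,\ j\le M_-\,;\qquad\qquad D=3:\quad i<j\le M,
\end{align}
and set the others to zero. Here $M_\pm\le N_\pm$ and $M\le N$ are arbitrary. The case of chief interest is $M_\pm=N_\pm$, or $M=N$. We call it the full algebra, since any other choice of central charges is a quotient of it.

Besides the anticommuting translation ghosts $c^a$ and the commuting supersymmetry ghosts $\xi_i^\ua$ there is an anticommuting ghost $z_{ij}$ for each central charge. With a suitable normalization of the $z_{ij}$ the coboundary operator is
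\begin{align}
\fb=s_0+s_1,\qquad
s_0=\sum(\xi_i\cdot\xi_j)\frac{\partial}{\partial z_{ij}},\qquad
s_1=\tfrac{\mathrm i}{2}\,\delta^{ij}(\Gamma^aC^{-1})_{\ua\ub}\,\xi_i^\ua\xi_j^\ub\frac{\partial}{\partial c^a},
\end{align}
where the dot is the invariant spinor product. We want its cohomology $\Hg$ in the space $\Omg$ of complex polynomials in all ghosts. As in \cite{B1}, representatives of $\Hg$ are called primitive elements. By $c$-degree we mean the total degree in the $c^a$ and the $z_{ij}$.

Without central charges, $\Hg$ was computed by Brandt for $D=2,3$ \cite{B2}. Dimensions up to eleven were treated by Brandt \cite{B3,B4} and by Movshev, Schwarz and Xu \cite{MSX}; see also \cite{ESW}. These results cover the particular central charges that are momenta of a higher dimensional algebra. The cohomology of $s_0$ alone is known from commutative algebra \cite{La,RR,Ne,SSW}. To our knowledge the combined problem has been solved only in those particular cases. It differs in kind from the problem without central charges, because the number of ghosts $z_{ij}$ grows quadratically with the number of supersymmetries.

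The main result is lemma \ref{lemMain}, which gives $\Hg$ in $D=2$ for all $N_\pm$ and $M_\pm$. For $M_\pm=0$ it reduces to the two dimensional results of \cite{B2}. It rests on lemma \ref{lemRank}, which determines the rank of a trace map between two irreducible tensors. In $D=3$ we find the complete cohomology for $M\le N-3$ (lemma \ref{lem3a}). For the full algebra we find all primitive elements of spin at least $\max\{1,(N-1)/2\}$ (lemma \ref{lem3b}). The remaining finite dimensional space is not determined here.

Spinor conventions are those of \cite{B1,B2}. The transpose of a partition $\lambda$ is $\lambda'$, and $S_\lambda V$ is the irreducible $GL(V)$-module with highest weight $\lambda$. It is zero if the partition $\lambda$ has more than $\dim V$ rows. We write $\epsilon_j$ for the $j$th unit vector.

\section{Primitive elements in $D=2$ dimensions}

\subsection{$\Hg$ for signature (1,1) in a particular representation}

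In the spinor representation and the ghost variables of \cite[section 2.1]{B2} one has
\begin{align}
\fb\tc1=\sum_{i=1}^{N_+}\psi_i^2,\qquad
\fb\tc2=\sum_{j=1}^{N_-}\chi_j^2,\qquad
\fb z_{ij}=\psi_i\chi_j .
\label{s2}
\end{align}
Here $\psi_i$ and $\chi_j$ are the components of the ghosts of positive and negative chirality. Let $A$ be the span of $\psi_1,\dots,\psi_{M_+}$ and $B$ the span of $\chi_1,\dots,\chi_{M_-}$, and put
\[
q_A=\sum_{i\le M_+}\psi_i^2,\qquad q_B=\sum_{j\le M_-}\chi_j^2 .
\]
The other $\psi_i$ and $\chi_j$ will be called spectators.

The operator $\fb$ commutes with the group
\[
G=O(M_+)\times O(N_+-M_+)\times O(M_-)\times O(N_--M_-).
\]
We assign to $\psi_i,\chi_j,z_{ij},\tc1,\tc2$ the weights $u,\ v,\ \tau uv,\ \tau u^2,\ \tau v^2$. Then $\fb$ preserves the powers of $u$ and $v$, and $\tau$ counts the $c$-degree. The symbol ch denotes the $G$-character refined by these weights. As $G$ is reductive, $\ch\Hg$ determines $\Hg$ as a graded $G$-module.

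\subsubsection{Strategy}

We first compute the cohomology of $s_0$, which has the larger symmetry $GL(A)\times GL(B)$. This symmetry reduces $s_1$ to maps that multiply an irreducible tensor by $q_A$ or $q_B$. We then compute the images of these maps. Three standard facts will be used.

\medskip\noindent
(F1) \emph{Pieri's rule.} The module $S_\rho V\otimes\Sym V$ is the sum, without multiplicities, of the $S_\lambda V$ with $\lambda_1\ge\rho_1\ge\lambda_2\ge\rho_2\ge\dots$. If $\lambda\subset\kappa$ both occur, the $\Sym V$-submodule generated by $S_\lambda V$ contains $S_\kappa V$. The last statement is due to Olver; see \cite[proposition 1.3.3]{SS}.

\medskip\noindent
(F2) \emph{Bott's theorem} \cite[section 4.1]{We}. On the projective space $\mathbb P(V)$ of one dimensional quotients of $V$, let $\cR$ be the kernel of $V\otimes\cO\to\cO(1)$. For a partition $\nu$ with fewer than $\dim V$ rows,
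\begin{align}
H^j(S_\nu\cR(d))=S_\kappa V,\qquad
\kappa=(\nu_1-1,\dots,\nu_j-1,\ d+j,\ \nu_{j+1},\dots),
\label{bott}
\end{align}
if $\kappa$ is non-increasing. Otherwise $H^j(S_\nu\cR(d))=0$.

\medskip\noindent
(F3) \emph{The geometric technique} \cite[section 5.1]{We}. Let $0\to\mathcal E\to U\otimes\cO\to\mathcal F\to0$ be an exact sequence of vector bundles on $\mathbb P(V)$, and suppose that $(\Sym\mathcal F)(d)$ has no higher cohomology. Then the Koszul complex $\Lambda U\otimes H^0((\Sym\mathcal F)(d))$ has homology $\bigoplus_jH^j((\Lambda^{i+j}\mathcal E)(d))$ in exterior degree $i$. The isomorphism comes from the inclusion $\Lambda\mathcal E\subset\Lambda U\otimes\Sym\mathcal F$. It therefore commutes with multiplication by sections of $\cO(1)$.

\subsubsection{The cohomology of $s_0$}

The polynomials in the $z_{ij}$ and in the ghosts spanning $A$ and $B$ form the complex
\begin{align}
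\Omega_0=\Lambda(A\otimes B)\otimes\Sym A\otimes\Sym B
=\bigoplus_\sigma(S_\sigma A\otimes\Sym A)\otimes(S_{\sigma'}B\otimes\Sym B),
\label{Om0}
\end{align}
where $|\sigma|$ is the degree in $z$. The cohomology of $s_0$ in $\Omega_0$ is known \cite{La,RR,Ne}. We rederive it in the form that we need.

For a partition $\rho$, with $\rho_0=\infty$, define the boundary path of its Young diagram by
\begin{align}
\partial\rho=\{(x,y)\in\mathbb Z_{\ge0}^2\ |\ \rho_{y+1}\le x\le\rho_y\}.
\end{align}
The condition is equivalent to $\rho'_{x+1}\le y\le\rho'_x$. Let $\rho\cup x$ be the partition obtained by inserting a part $x$ into $\rho$. If $(x,y)\in\partial\rho$, this part can be placed in row $y+1$, and the new part of $\rho'\cup y$ can be placed in row $x+1$.

Consider the subcomplex of $\Omega_0$ in which the $\psi$-degree exceeds the $\chi$-degree by $d$. It is built from polynomial functors of $A$, so in any fixed degree we may compute with $\dim A$ as large as we like. Then (F3) applies on $\mathbb P(A)$, with $U=A\otimes B$, $\mathcal F=\cO(1)\otimes B$ and $\mathcal E=\cR\otimes B$. The cohomology is
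\[
\bigoplus_{\nu,j}H^j(S_\nu\cR(d))\otimes S_{\nu'}B,
\]
and the term $(\nu,j)$ has $z$-degree $|\nu|-j$. In \eqref{bott} put $y=j$, $x=d+j$ and $\rho=(\nu_1-1,\dots,\nu_y-1,\nu_{y+1},\dots)$. The sequence $\kappa$ is non-increasing exactly when $(x,y)\in\partial\rho$. In that case $\kappa=\rho\cup x$, $\nu'=\rho'\cup y$, and the $z$-degree is $|\rho|$.

Each of these modules occurs only once in \eqref{Om0}. Indeed, by (F1) an occurrence in the summand $\sigma$ requires $\kappa_{k+1}\le\sigma_k\le\kappa_k$ and $\nu_k-1\le\sigma_k\le\nu_k$. For $k\le y$ one has $\nu_k-1=\rho_k=\kappa_k$, and for $k>y$ one has $\kappa_{k+1}=\rho_k=\nu_k$. Hence $\sigma=\rho$. This proves:

\begin{lemma}[Cohomology of $s_0$]\label{lemZ}\quad\\
For $(x,y)\in\partial\rho$ the module
\begin{align}
E_{\rho,x,y}=S_{\rho\cup x}A\otimes S_{\rho'\cup y}B
\end{align}
is a full isotypic component of $\Omega_0$. Its elements have degrees $|\rho|$, $x$ and $y$ in $z$, $\psi$ and $\chi$. The sum $E$ of these components consists of $s_0$-cocycles and maps isomorphically onto the cohomology of $s_0$ in $\Omega_0$.
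\end{lemma}

We set $E_{\rho,x,y}=0$ if $(x,y)\notin\partial\rho$.

\subsubsection{Including the translation ghosts}

Let $\pi$ project $\Omega_0$ onto $E$ along the other isotypic components. These form an acyclic complex. Hence there is a $GL(A)\times GL(B)$-equivariant map $h$, raising the $z$-degree by one, with
\[
s_0h+hs_0=1-\pi,\qquad h^2=\pi h=h\pi=0 .
\]
We extend $\pi$ and $h$ to $\Omg$, treating $\tc1$, $\tc2$ and the spectators as parameters, and put $\hat E=\pi\Omg$.

Since $s_1$ removes one of the two translation ghosts, $(hs_1)^3=0$. By the homological perturbation lemma \cite{Cr}, $\Hg$ is the cohomology of
\begin{align}
\pi s_1-\pi s_1hs_1
\label{pert}
\end{align}
in $\hat E$, and a cocycle $\omega_0\in\hat E$ corresponds to $(1-hs_1+hs_1hs_1)\omega_0$.

We claim that the second term of \eqref{pert} vanishes on $\hat E$. The spectators do not contribute to it, since $\pi h=h\pi=0$. What remains is built from $\pi q_Ahq_B$ and $\pi q_Bhq_A$. Both are values, at $q_A\otimes q_B$, of equivariant maps
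\[
\Sym^2A\otimes\Sym^2B\otimes E_{\rho,x,y}\to\bigoplus E_{\tilde\rho,\tilde x,\tilde y},\qquad|\tilde\rho|=|\rho|+1 .
\]
Comparing degrees gives $\tilde x=x+1$ and $\tilde y=y+1$. So row $y+2$ of $\tilde\rho\cup\tilde x$ has length $x+1$, whereas row $y+1$ of $\rho\cup x$ has length $x$. This violates the inequalities of (F1), and the claim follows.

To describe $\pi s_1$, let $q\in\Sym^2V$ be nondegenerate and suppose that $\lambda$ and $\lambda+2\epsilon_j$ are non-increasing. Multiplication by $q$, followed by the projection provided by (F1), defines a map
\begin{align}
\varphi_{\lambda,j}:\ S_\lambda V\to S_{\lambda+2\epsilon_j}V,
\label{phi}
\end{align}
unique up to a nonzero factor. Its transpose takes one trace in row $j$.

The operator $\pi q_A$ changes neither the $z$-degree nor the $GL(B)$-type, and these two data determine $\rho$ and $y$. It therefore maps $E_{\rho,x,y}$ to $E_{\rho,x+2,y}$. If the target is nonzero, the second part of (F1), applied to $S_\rho A\otimes\Sym A$, identifies this map with $\varphi_{\rho\cup x,y+1}\otimes1$. The same argument applies to $\pi q_B$. We have obtained:

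\begin{lemma}[Reduction to single traces]\label{lemRed}\quad\\
(i) Up to a coboundary, every $\fb$-cocycle has the form
\begin{align}
\omega=(1-hs_1+hs_1hs_1)\,\omega_0,\qquad\omega_0\in\hat E,\quad\pi s_1\omega_0=0 .
\end{align}
Every such $\omega$ is a cocycle. It is a coboundary if and only if $\omega_0\in\pi s_1\hat E$.

\noindent
(ii) On $E_{\rho,x,y}$ the operator $\pi q_A$ is $\varphi_{\rho\cup x,y+1}\otimes1$ if $(x+2,y)\in\partial\rho$, and zero otherwise. The operator $\pi q_B$ is $1\otimes\varphi_{\rho'\cup y,x+1}$ if $(x,y+2)\in\partial\rho$, and zero otherwise.
\end{lemma}

\subsubsection{The image of a trace map}

In general the map \eqref{phi} is neither injective nor surjective. We compute its image by realizing it as a fibre of a homomorphism of generalized Verma modules of $\mathfrak{sp}(2m)$, where $m=\dim V$ and $j\le m$. The pairing of signs and the translation functors used below come from the cup diagram description of such modules \cite{ES,BS,LS}. The passage to the fibre at a nondegenerate form appears in \cite{NSS}. No multiplicity formula from these works is needed.

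\paragraph{Words.}
Put
\begin{align}
\gamma=\lambda_j-j+1,\qquad l_i=\lambda_i-i-\gamma\quad(i=1,\dots,m).
\end{align}
The integers $l_i$ decrease strictly. One has $l_j=-1$, and neither $0$ nor $1$ occurs among them. Call $a>0$ single if exactly one of $\pm a$ occurs, and double if both occur. Let $1=a_1<\dots<a_r$ be the single values.

For a word $w\in\{+,-\}^r$, give each $a_k$ the sign $w_k$, keep the double values, and arrange the result in a decreasing sequence $l(w)$. Define $\lambda(w)_i=l(w)_i+i+\gamma$; negative entries are allowed. There is a word $w^\circ$ of length $r-1$ such that
\begin{align}
\lambda=\lambda(-w^\circ),\qquad\lambda+2\epsilon_j=\lambda(+w^\circ),
\end{align}
where $\pm w^\circ$ means $w^\circ$ preceded by the letter $\pm$.

In a word $w$, pair a letter $+$ with a letter $-$ standing immediately to its right. Repeat this as long as possible, ignoring letters already paired. Let $\Rev(w)$ be the set of words obtained by exchanging the two letters in any subset of the pairs. Each exchange increases $\sum_i\lambda(w)_i$, and so does replacing a first letter $-$ by $+$. Hence the equations
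\begin{align}
g(-w')=\delta_{w',w^\circ}-g(+w'),\qquad
g(+w')=-\sum_{\substack{w\in\Rev(+w')\\ w\neq+w'}}g(w),
\label{rec}
\end{align}
for all words $w'$ of length $r-1$, define integers $g(w)$ by descending induction on $\sum_i\lambda(w)_i$.

\paragraph{Verma modules.}
Write $\mathfrak{sp}(2m)=\Sym^2V^*\oplus\mathfrak{gl}(V)\oplus\Sym^2V$ and $\cP=\Sym(\Sym^2V^*)$. For a strictly decreasing $l\in\mathbb Z^m$, let $F(l)$ be the irreducible $GL(V)$-module with highest weight $l-(m,\dots,1)$. Let $\Delta(l)=\cP\otimes F(l)$ be the generalized Verma module in which $\Sym^2V$ annihilates $F(l)$. We abbreviate $\Delta(l(w))$ by $\Delta(w)$. Note that $F(l(w))=S_{\lambda(w)}V\otimes\det^{-\gamma-m-1}$, with a twist independent of $w$.

We grade modules by the identity element of $\mathfrak{gl}(V)$. Then $F(l)$ is the top degree part of $\Delta(l)$, and the generators of $\cP$ have degree $-2$. The following facts on the integral part of the parabolic category $\cO$ are standard \cite[chapters 7 and 9]{Hu}:
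\begin{itemize}
\item The category decomposes by central characters. That of $\Delta(l)$ is given by the multiset $\{|l_i|\}$.
\item The classes of the $\Delta(l)$ form a basis of the Grothendieck group.
\item The module $\Delta(l)\otimes(V\oplus V^*)$ has a filtration whose quotients are the $\Delta(l\pm\epsilon_i)$ with $l\pm\epsilon_i$ strictly decreasing, each occurring once.
\end{itemize}

By (F1), $F(l(-w^\circ))$ occurs once in $\Sym^2V^*\otimes F(l(+w^\circ))\subset\Delta(+w^\circ)$. Up to normalization the Casimir operator is $C_0+\sum_bf_be_b$. Here $e_b$ and $f_b$ are dual bases of $\Sym^2V$ and $\Sym^2V^*$, and $C_0$ acts on $F(l)$ by $\sum_il_i^2$ plus a constant. The sum $\sum_il_i^2$ is the same for $-w^\circ$ and $+w^\circ$, so $\sum_bf_be_b$ annihilates this copy of $F(l(-w^\circ))$. The $e_b$ map it to the top degree and $\Delta(+w^\circ)$ is free over $\cP$. Hence each $e_b$ annihilates it, and we obtain a homomorphism
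\begin{align}
\Phi:\ \Delta(-w^\circ)\to\Delta(+w^\circ)
\end{align}
which is injective in top degree. Let $J$ be its image. In the Grothendieck group write $[J]=\sum_wg(w)[\Delta(w)]$. We show that these coefficients satisfy \eqref{rec}.

For $a'=a\pm1$, let $T_{a\to a'}$ be the exact functor that tensors with $V\oplus V^*$ and projects onto the central character in which one entry $a$ is replaced by $a'$.

\paragraph{The first equation.}
The functor $T=T_{1\to0}$ sends both $\Delta(+w')$ and $\Delta(-w')$ to the module $\Delta(0w')$ in which the entry $\pm1$ is replaced by $0$. Let $d$ be the top degree of $\Delta(-w^\circ)$. The kernel of $\Phi$ lies in degrees $\le d-2$, so $\ker T\Phi=T\ker\Phi$ lies in degrees $\le d-1$. The top degree of $\Delta(0w^\circ)$ is $d+1$. Thus the endomorphism $T\Phi$ of $\Delta(0w^\circ)$ is a nonzero scalar on the generators, and $TJ\cong\Delta(0w^\circ)$. Comparing coefficients gives $g(+w')+g(-w')=\delta_{w',w^\circ}$.

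\paragraph{The second equation.}
Consider two neighbouring letters, at single values $a<b$. If $b-1$ does not occur, apply $T_{b\to b-1}$. If $b-1$ is double, apply $T_{b-1\to b}$. In either case each Verma module goes to one Verma module with the same word, and the second letter has moved to $b-1$. Continue until it sits at $a+1$, and then apply $T_{a+1\to a}$. This gives zero if the two letters agree. If they differ, it makes $a$ double and so deletes both letters.

Now fix a word $w_*=+w'$. Perform this operation on all pairs of $w_*$, in the order in which they were formed. The result is an exact functor $T_*$ with
\[
T_*\Delta(w)=\begin{cases}\Delta(\bar w)&\text{if $w$ has opposite letters on every pair of $w_*$,}\\0&\text{otherwise.}\end{cases}
\]
Here $\bar w$ is the restriction of $w$ to the unpaired positions of $w_*$. The coefficient of $[\Delta(\bar w_*)]$ in $[T_*J]$ is therefore $\sum_{w\in\Rev(w_*)}g(w)$, and we must show that it vanishes.

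Suppose that the first letter of $w_*$ is paired. One of the words $\pm w^\circ$ has equal letters on that pair, so $T_*$ annihilates the source or the target of $\Phi$. Hence $T_*J=0$.

Suppose that the first letter is unpaired. Then all unpaired letters of $w_*$ are $+$. Among the Verma modules with its central character, $\Delta(\bar w_*)$ is thus the only one of maximal top degree. But $T_*J$ is a quotient of $T_*\Delta(-w^\circ)$, which is zero or has a word beginning with $-$. So $T_*J$ vanishes in that degree, and the coefficient is again zero.

\paragraph{The fibre at $q$.}
All modules above are finitely generated $GL(V)$-equivariant $\cP$-modules, that is, equivariant coherent sheaves on $\Sym^2V$. They are locally free on the open orbit of nondegenerate elements. Taking the fibre at $q$ is therefore an exact functor to $O(m)$-modules. Up to the common determinant twist, it sends $\Delta(w)$ to $S_{\lambda(w)}V$ and $\Phi$ to $\varphi_{\lambda,j}$. This proves:

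\begin{lemma}[Image of a trace map]\label{lemRank}\quad\\
With the integers $g(w)$ defined by \eqref{rec}, the image of $\varphi_{\lambda,j}$ has the $O(m)$-character
\begin{align}
I(\lambda,j)=\sum_{w\in\{+,-\}^r}g(w)\,\ch S_{\lambda(w)}V .
\label{image}
\end{align}
In particular its rank is $\sum_wg(w)\prod_{i<k}(l(w)_i-l(w)_k)/(k-i)$.
\end{lemma}

We set $I(\lambda,j)=0$ if the target of $\varphi_{\lambda,j}$ is zero.

\medskip\noindent
{\bf Comment:} For $\lambda=(4,2,0,0)$ and $j=2$ one has $l=(2,-1,-4,-5)$. The nonzero coefficients are $g({-}{+}{-}{-})=g({-}{-}{-}{-})=1$ and $g({+}{-}{-}{-})=-1$. Hence $I=\ch S_{(4,2)}V-\ch S_{(3,1)}V+\ch S_{(1,1)}V$, and the rank is $126-45+6=87$. The target $S_{(4,4)}\CC^4$ has dimension $105$. The cokernel thus has dimension $18$, which is the dimension of the traceless tensors of this shape.

\subsubsection{$\Hg$ for all $N_\pm$ and $M_\pm$}

For $p=(x,y)\in\partial\rho$ put
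\begin{align}
X_p=\ch S_{\rho\cup x}A,\qquad Y_p=\ch S_{\rho'\cup y}B .
\end{align}
The images of the maps of lemma \ref{lemRed} that leave or enter $p$ have the characters
\begin{align}
\begin{aligned}
\alpha^+_p&=I(\rho\cup x,\,y+1),&\qquad\alpha^-_p&=I(\rho\cup(x-2),\,y+1),\\
\beta^+_p&=I(\rho'\cup y,\,x+1),&\qquad\beta^-_p&=I(\rho'\cup(y-2),\,x+1).
\end{aligned}
\end{align}
Here $V=A$ in the first line and $V=B$ in the second. It is understood that $\alpha^\pm_p=0$ unless $(x\pm2,y)\in\partial\rho$, and that $\beta^\pm_p=0$ unless $(x,y\pm2)\in\partial\rho$.

If there are spectators $\psi_i$, let $\cH_+$ be the space of harmonic polynomials in them. Its character at $o\in O(N_+-M_+)$ is $(1-u^2)/\det(1-uo)$. Define $\cH_-$ in the same way for the $\chi_j$, and put
\begin{align}
\cA_p&=\begin{cases}X_p-\alpha^-_p+\tau u^2(X_p-\alpha^+_p)&\text{if }M_+=N_+,\\ X_p\,\ch\cH_+&\text{if }M_+<N_+,\end{cases}\\
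\cB_p&=\begin{cases}Y_p-\beta^-_p+\tau v^2(Y_p-\beta^+_p)&\text{if }M_-=N_-,\\ Y_p\,\ch\cH_-&\text{if }M_-<N_-.\end{cases}
\end{align}
By lemma \ref{lemRed} the complex $\hat E$ is a direct sum over $\rho$. We fix $\rho$, write $E_\rho$ for the sum of the $E_{\rho,x,y}$, and omit the common weight $(\tau uv)^{|\rho|}$.

Suppose first that $M_+<N_+$, and let $q'$ be the sum of the squares of the spectators $\psi_i$. The polynomials in these spectators form the space $\CC[q']\otimes\cH_+$. The operator $\pi q_A+q'$ is monic in $q'$. It is therefore injective on $E_\rho\otimes\CC[q']\otimes\cH_+$, and its cokernel is $E_\rho\otimes\cH_+$, compatibly with the action of $\pi q_B$. This eliminates $\tc1$. If $M_-<N_-$, the same step eliminates $\tc2$. If $M_-=N_-$, we are left with the cokernel of $\pi q_B$ and $\tc2$ times its kernel. In both cases the cohomology has the character $\sum_pu^xv^y\cA_p\cB_p$. The case $M_-<N_-$ is symmetric.

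For the full algebra, the part of weight $u^xv^y$ is the complex
\begin{align}
\tc1\tc2E_{\rho,x-2,y-2}\ \to\ \tc1E_{\rho,x-2,y}\oplus\tc2E_{\rho,x,y-2}\ \to\ E_{\rho,x,y}\,.
\label{three}
\end{align}
The two operators act on different tensor factors. The cohomology at the right end is thus a product of two cokernels, with character $(X_p-\alpha_p^-)(Y_p-\beta_p^-)$ at $p=(x,y)$. At the left end it is a product of two kernels, with character $(X_p-\alpha^+_p)(Y_p-\beta^+_p)$ at $p=(x-2,y-2)$. These give the terms of order $\tau^0$ and $\tau^2$ in $\sum_pu^xv^y\cA_p\cB_p$.

The middle cohomology is then fixed by the Euler characteristic, which is $\sum_pu^xv^y(1-u^2)(1-v^2)X_pY_p$. At $\tau=-1$ we have
\[
\cA_p=(1-u^2)X_p-\alpha_p^-+u^2\alpha_p^+,\qquad\cB_p=(1-v^2)Y_p-\beta_p^-+v^2\beta_p^+ .
\]
In $\sum_pu^xv^y\cA_p\cB_p$ the terms containing an $\alpha$ but no $\beta$ cancel, because $\alpha^+_{(x,y)}=\alpha^-_{(x+2,y)}$ and $Y_p$ does not depend on $x$. The terms containing a $\beta$ but no $\alpha$ cancel likewise.

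Moreover $\alpha^-_p\beta^+_p=0$, since a nonzero product would require $\rho_{y+1}\le x-2$ and $x\le\rho_{y+2}$. By symmetry $\alpha^+_p\beta^-_p=0$. So at $\tau=-1$ the sum exceeds the Euler characteristic by
\[
\sum_pu^xv^y(\alpha_p^-\beta_p^-+u^2v^2\alpha_p^+\beta_p^+).
\]
This expression must therefore be added at order $\tau^1$. We arrive at the main result.

\begin{lemma}[$\Hg$ in $D=2$]\label{lemMain}\quad\\
For all $0\le M_\pm\le N_\pm$ the primitive elements are those of lemma \ref{lemRed}, and
\begin{align}
\ch\Hg=\sum_\rho(\tau uv)^{|\rho|}\sum_{p=(x,y)\in\partial\rho}u^xv^y
\Big[\cA_p\cB_p+\varepsilon\,\tau\big(\alpha_p^-\beta_p^-+u^2v^2\alpha_p^+\beta_p^+\big)\Big].
\label{main}
\end{align}
Here $\rho$ runs over the partitions with at most $M_+$ rows and at most $M_-$ columns. One has $\varepsilon=1$ for the full algebra and $\varepsilon=0$ otherwise. The characters $\alpha^\pm_p$ and $\beta^\pm_p$ are given by \eqref{rec} and \eqref{image}.
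\end{lemma}

\noindent
{\bf Comments:}
\begin{enumerate}
\item For $M_\pm=0$ only $\rho=\emptyset$ and $p=(0,0)$ contribute. The result is $\cH_+\otimes\cH_-$ if $N_\pm>0$, and $\cH_+\oplus\tc2\cH_+$ if $N_+>0=N_-$. These are lemmas 2.1 and 2.2 of \cite{B2}.

\item For $M_\pm=N_\pm=1$ the algebra coincides with the $N=1$ algebra in $D=3$. At the unit element of $G$, equation \eqref{main} gives $1+u+v+\tau(u^2v+uv^2+u^2v^2)$. These are the six classes of \cite[lemma 3.1]{B2}.

\item For the full algebra with $N_\pm\ge1$, the zero set of the quadrics \eqref{s2} is
\[
\{\psi=0,\ q_B=0\}\cup\{\chi=0,\ q_A=0\},
\]
which has codimension $\min\{N_+,N_-\}+1$. The top degree of Koszul homology is the number of equations minus the codimension \cite[theorem 1.6.17]{BH}. The maximal $c$-degree is therefore $N_+N_-+1-\min\{N_+,N_-\}$.
\end{enumerate}

\subsection{$\Hg$ in covariant form and for signatures (0,2) and (2,0)}

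A change of spinor representation preserves chirality \cite[section 2.7]{B1}. One may thus replace $\psi_i$ and $\chi_j$ by the independent components of the Weyl ghosts in any equivalent representation. A class of weight $u^av^b$ has Lorentz weight $(a-b)/2$. For signatures $(0,2)$ and $(2,0)$, the variables of \cite[section 2.3]{B2} bring $\fb$ to the form \eqref{s2} with $N_+=N_-=N$. Reality conditions may restrict $M_\pm$, but they do not affect the cohomology of complex polynomials. Hence:

\begin{lemma}[$\Hg$ for all signatures]\quad\\
Lemmas \ref{lemRed} and \ref{lemMain} hold for each signature $(t,2-t)$ and each equivalent spinor representation. The $\mathfrak{so}(t,2-t)$-invariant part of $\Hg$ is given by the terms of \eqref{main} with equal powers of $u$ and $v$.
\end{lemma}

\noindent
{\bf Comment:} For the full algebra with $N_\pm\ge1$, eliminating $\tc1$ and $\tc2$ leaves the Koszul complex of $A\otimes B$ on $(\Sym A/q_A)\otimes(\Sym B/q_B)$. So \eqref{main} also gives the syzygies of the Segre product of two smooth quadrics; they form the invariant part. For $N_\pm=3$ the complexes \eqref{three} with $x=y$ yield, in $c$-degrees $0$ to $6$, the dimensions
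\[
1,\quad 9+12-1,\quad 16+48,\quad 9+72+9,\quad 48+16,\quad 12+9-1,\quad 1 .
\]
These are the Betti numbers $1,20,64,90,64,20,1$ of the product of two conics, a del Pezzo surface of degree eight.

\section{Primitive elements in $D=3$ dimensions}

\subsection{$\Hg$ in a particular representation}

For every signature, the variables of \cite[section 3.1]{B2} give
\begin{align}
\fb\tc1=\sum_{i=1}^N\psi_i^2,\quad
\fb\tc2=\sum_{i=1}^N\chi_i^2,\quad
\fb\tc3=\sum_{i=1}^N\psi_i\chi_i,\quad
\fb z_{ij}=\psi_i\chi_j-\chi_i\psi_j .
\label{s3}
\end{align}
Let $M\ge1$. The ghosts $\xi_1,\dots,\xi_M$ span $S\otimes W$, where $S$ is the spinor module of $\mathfrak{sl}(2)$ and $W=\CC^M$. The translation ghosts span $\Sym^2S$, and the $z_{ij}$ span $\Lambda^2W$.

\subsubsection{Strategy}

Again we start from the cohomology $H(s_0)$ of $s_0$ in $\Lambda(\Lambda^2W)\otimes\Sym(S\otimes W)$. It is a special case of the main theorem of \cite{SSW}, and (F3) gives it in the following form.

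The highest weight vectors of $\mathfrak{sl}(2)$ in $\Sym(S\otimes W)$ are the polynomials in the $\psi_i$ and the $\psi_i\chi_j-\chi_i\psi_j$. They form the multihomogeneous coordinate ring of the variety of flags of type $(1,2)$. Those of spin $k/2$ span
\[
\bigoplus_nS_{(k+n,n)}W=H^0\big(\mathbb P(W),\Sym(\cR(1))(k)\big),
\]
and there is no higher cohomology, by (F2). We apply (F3) to the sequence $0\to\Lambda^2\cR\to\Lambda^2W\otimes\cO\to\cR(1)\to0$.

One has $\Lambda^n(\Lambda^2\cR)=\bigoplus S_\nu\cR$, summed over $\nu\in\cQ$ with $|\nu|=2n$ \cite[section I.5]{Ma}. Here $\cQ$ is the set of partitions with Frobenius coordinates $(a_1,\dots,a_r\,|\,a_1+1,\dots,a_r+1)$ and at most $M-1$ rows, including the empty one. Hence
\begin{align}
H(s_0)=\bigoplus_{k\ge0}\ \bigoplus_{\nu\in\cQ}\ \bigoplus_jH^j(S_\nu\cR(k))\otimes\Sym^kS ,
\label{HZ3}
\end{align}
where $H^j$ is given by \eqref{bott}. The term $(k,\nu,j)$ has $z$-degree $|\nu|/2-j$ and $\xi$-degree $k+2j$.

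\subsubsection{$\Hg$ for $M\le N-3$}

Write the first three quadrics of \eqref{s3} as $q^a+q'^a$, where $q'^a$ contains the ghosts $\xi_i$ with $i>M$. By \cite[lemma 3.3]{B2} the Koszul complex of the $q'^a$ has cohomology only in $c$-degree zero, so they form a regular sequence. The polynomials in these ghosts therefore form a free module $\CC[q'^a]\otimes\cH$, where $\cH$ is a graded invariant complement of the ideal of the $q'^a$.

We may use the $q^a+q'^a$ as polynomial generators in place of the $q'^a$. They form contractible pairs with the $\tc a$. This gives:

\begin{lemma}[$\Hg$ for $M\le N-3$]\label{lem3a}\quad\\
Multiplication of representatives induces an isomorphism $\Hg\cong H(s_0)\otimes\cH$. Here $H(s_0)$ is given by \eqref{HZ3}, and $\cH$ is the cohomology for $N-M$ sets of supersymmetries without central charges.
\end{lemma}

\subsubsection{$\Hg$ for $M=N$}

A nonempty $\nu\in\cQ$ has $\nu_1+1$ rows, so $\nu_1\le N-2$. By \eqref{bott}, a term of \eqref{HZ3} with $j\ge1$ requires $\nu_1\ge k+2$. For $k\ge N-3$ only $j=0$ occurs, and the multiplicity space of spin $k/2$ is
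\[
F_k=\bigoplus_{\nu\in\cQ}S_{(k,\nu)}W,
\]
with the convention $S_{(k,\nu)}W=0$ for $k<\nu_1$. These classes have $\xi$-degree $k$. The quadric $q=\sum\psi_i^2$ acts on them by multiplying sections of vector bundles, so $q:F_k\to F_{k+2}$ is injective. We write
\begin{align}
L_{k,\nu}=S_{(k,\nu)}W\,/\,q\,S_{(k-2,\nu)}W .
\end{align}

Fix a spin $K/2$ with $K\ge\max\{2,N-1\}$, and filter by the degree $n$ in the translation ghosts. The first page of the spectral sequence is $H(s_0)\otimes\Lambda(\Sym^2S)$. The second factor has spins $0,1,1,0$ for $n=0,1,2,3$. So the multiplicity space of spin $K/2$ consists of eight copies of spaces $F_k$, with
\[
(n,k)=(0,K),\ (1,K),\ (1,K\pm2),\ (2,K),\ (2,K\pm2),\ (3,K).
\]
All of them have $k\ge N-3$.

The first differential raises the $\xi$-degree by two, and hence sends $k$ to $k+2$. By $\mathfrak{sl}(2)$-equivariance it equals $q\otimes\delta$, where $\delta$ is the operator $s_1$ for $N=1$, acting on $\Lambda(\Sym^2S)\otimes\Sym S$. By \cite[lemma 3.1]{B2} the cohomology of $\delta$ has only spins $0$ and $1/2$. In spin $K/2$ it therefore consists of four isomorphisms,
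\begin{gather*}
(1,K-2)\to(0,K),\qquad(2,K-2)\to(1,K),\\
(2,K)\to(1,K+2),\qquad(3,K)\to(2,K+2).
\end{gather*}
As $q$ is injective, the second page consists of the cokernels of $q$ at the four targets. A higher differential could only go from $(2,K+2)$ to $(0,K)$. It would lower the $\xi$-degree, which $\fb$ raises, so it vanishes. We conclude:

\begin{lemma}[$\Hg$ for the full algebra]\label{lem3b}\quad\\
For $M=N$ and $K\ge\max\{2,N-1\}$, the multiplicity space of spin $K/2$ in $\Hg$ has the $O(N)$-character
\begin{align}
(1+\tau)\sum_{\nu\in\cQ}\tau^{|\nu|/2}\big(\ch L_{K,\nu}+\tau\,\ch L_{K+2,\nu}\big),
\end{align}
where $\tau$ counts the $c$-degree and $\ch L_{k,\nu}=\ch S_{(k,\nu)}W-\ch S_{(k-2,\nu)}W$. The classes in $L_{k,\nu}$ have $\xi$-degree $k$. The part of $\Hg$ with $K<\max\{2,N-1\}$ is finite dimensional.
\end{lemma}

The last statement holds because each spin has finite multiplicity in \eqref{HZ3}, and hence on the first page.

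\subsection{$\Hg$ in covariant form}

The operator $s_0$ involves only the invariants $\xi_i\cdot\xi_j$, and lemmas \ref{lem3a} and \ref{lem3b} are statements about $\mathfrak{so}(t,3-t)$-modules. They therefore hold for each signature and in each equivalent spinor representation.

\medskip\noindent
{\bf Comment:} For $N=2$ the full algebra is, over $\CC$, the minimal algebra in $D=4$. Only $\nu=\emptyset$ occurs, and the spaces $L_{k,\emptyset}$ in lemma \ref{lem3b} are two dimensional. The lemma then agrees with the four dimensional result in \cite{MSX}. For $N\ge2$ the zero set of \eqref{s3} consists of the products of a spinor and a null vector, and has codimension $N$. The maximal $c$-degree of the full algebra is thus $\binom{N-1}{2}+2$. In lemma \ref{lem3b} it is reached by the rectangle $\nu=(N-2)^{N-1}$.

\section{Conclusion}

The supersymmetry algebra cohomology in $D=2$ is now known for the algebras with all central charges, for any signature and any number of supersymmetries. The same formula covers all intermediate algebras labelled by $M_\pm$. Two steps made the computation possible:
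\begin{itemize}
\item The central charge ghosts are treated first. Their general linear symmetry excludes higher differentials and leaves only single traces (lemma \ref{lemRed}).
\item A single trace is the generic fibre of a homomorphism of generalized Verma modules. Translation functors then determine its image (lemma \ref{lemRank}).
\end{itemize}

The results differ from those without central charges in two respects:
\begin{itemize}
\item For the full algebras the maximal $c$-degree grows quadratically with the number of supersymmetries. Without central charges it decreases \cite{B2}.
\item The primitive elements involve tensors of the $R$-symmetry group with arbitrarily many rows. In $D=2$ they are labelled by the points on the boundary of a Young diagram.
\end{itemize}

In $D=3$ the result is not exhaustive. We have not determined the finite dimensional part of low spin for the full algebra, and we have not treated $M=N-1$ and $M=N-2$. In low spin the terms of \eqref{HZ3} with $j\ge1$ contribute, and the argument that excludes higher differentials no longer applies.

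\end{document}
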